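\documentclass[pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\prt}{\partial}
\newcommand{\lgl}{\langle}
\newcommand{\rgl}{\rangle}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\clE}{\mathcal{E}}
\newcommand{\erfc}{\operatorname{erfc}}

\begin{document}

\title{Superdiffusive comb without coarse graining: Exact transport exponent and shape of the spreading packet}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The fractal comb proposed in [Phys. Rev. E \textbf{86}, 032101 (2012)] for superdiffusion of cold atoms is solved without smoothing the set of fingers. For any set of box and correlation dimension $\alpha$, the width of the packet is proved to grow as $t^{1/\mu}$ with $\mu=2\alpha$, or $\mu=\max(1,2\alpha)$ for a backbone of finite width, instead of the reported $\mu=1+\alpha$. Matching upper and lower bounds are obtained for the tail. For power-law spaced fingers, the limiting profile is a nontrivial mixture of solutions of a fractional Fokker-Planck equation. The results extend to other L\'evy indices of the backbone. In the Brownian case they yield both exponents, $0.68$ and $1.18$, seen in published simulations of the Cantor comb.
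\end{abstract}

\maketitle

Ultra-cold ${}^{87}{\rm Rb}$ atoms released in a one-dimensional polarization lattice spread superdiffusively \cite{sagi}. The width of the cloud grows as $t^{1/\mu}$, where $1<\mu<2$ is controlled by the lattice depth. A second exponent describes the shape of the cloud, and in the deeper lattices it is smaller than $\mu$ and smaller than one. The semiclassical theory of Sisyphus cooling traces the L\'evy flights of the atoms to long excursions of the momentum \cite{mez,kb,afek}. A geometric description was put forward by Iomin \cite{iom2012}: the atoms fly along the backbone of a comb and are trapped in fingers that occupy a fractal set of dimension $\alpha$. Following Ref.~\cite{iom2011}, the characteristic function of this set was replaced by the Fourier multiplier $|k|^{1-\alpha}$. The reported outcome was $\mu=1+\alpha$, a tail of index $\mu$, and a first moment of order $t^{1/\mu}$. Later studies of fractal combs and traps also use a smooth density or kernel in place of the set \cite{mi,sim,srok,is2026}. The set itself was kept in the simulations of Ref.~\cite{pp2017}, for an ordinary random walk on the Cantor comb. They supported the mean squared displacement $t^{1-\alpha/2}$, one of two candidates in Ref.~\cite{iom2011}. For fingers of finite length they revealed a long superdiffusive stage, whose theory was left open.

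Here, the fractal comb is treated with the true characteristic function. We find its transport exponent, which differs from $1+\alpha$ for every $0<\alpha<1$, together with the tail and the limiting profile of the packet. The same estimates solve the finite-finger problem for the continuous comb.

Let $x$ run along the backbone $y=0$, let $F$ be the set where fingers are attached, and let $\chi(x)$ be its characteristic function. The distribution $P=P(x,y,t)$ obeys
\be\label{comb}
[w\delta(y)+\chi(x)]\prt_tP=\delta(y)\prt_{|x|}^qP+d\chi(x)\prt_y^2P\,,
\ee
where the Riesz derivative $\prt_{|x|}^q$ has the Fourier image $-|k|^q$, $0<q\le2$. The superdiffusive comb is the case $q=1$. The parameter $w\ge0$ is the width of the backbone. In Refs.~\cite{iom2012,iom2011} the equation is written for $w=0$, when gaps are crossed in no time. The atom starts at $(x_0,0)$ with $x_0\in F$, and its position $X_t$ has the distribution $\overline P(x,t)=\int[w\delta(y)+\chi]P\,\dd y$. For $q=1$ the limiting cases are a ballistic Cauchy flight, when there are no fingers and $w>0$, and spreading as $t^{1/2}$, when $\chi\equiv1$.

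Between these limits, we take $F$ to be an infinite union of disjoint unit intervals. Let $F_N=F\cap[-N,N]$, and let $\lgl\cdots\rgl$ be the average over $x_0$ uniform in $F_N$. All estimates of averages refer to every limit point as $N\to\infty$. Divide the axis into cells of length $\rho$, and let $n(\rho)$ be the number of cells that meet $F_N$. Our only assumption on the geometry is that, in this limit and for all $\rho\ge1$,
\be\label{dim}
\frac{n(\rho)}{|F_N|}\le C_0\rho^{-\alpha},\quad
\big\lgl|F\cap[x_0-\rho,x_0+\rho]|\big\rgl\le C_0\rho^{\alpha},
\ee
with $0<\alpha<1$. These conditions express that the box and correlation dimensions both equal $\alpha$. After increasing $C_0$, the second one holds for $\rho<1$ as well.

One example is the Cantor comb, made of the intervals $[j,j+1)$ whose label $j\ge0$ has no ternary digit $1$, with $\alpha=\ln2/\ln3$. Another is the L\'evy comb, with a finger at the origin and independent, identically distributed spacings $\Delta\ge1$ on both sides, where $\Pb(\Delta>\rho)\sim{\rm const}\cdot\rho^{-\alpha}$. For it, the ergodic theorem identifies $\lgl\cdots\rgl$ with the ensemble average for an atom starting in the finger at the origin. The first quantity in Eq.~(\ref{dim}) is then at most $\rho^{-1}\E\min(\Delta,3\rho)$. By Wald's identity, the second is at most a constant times $\rho/\E\min(\Delta,\rho)$. Hence Eq.~(\ref{dim}) holds.

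To solve Eq.~(\ref{comb}), we perform the Laplace transform in time. In a finger the solution is $f(x,s)e^{-|y|\sqrt{s/d}}$, and the balance at $y=0$ gives
\be\label{res}
(ws+\kappa\chi-\prt_{|x|}^q)f=\delta(x-x_0),\qquad\kappa=2\sqrt{ds}\,.
\ee
The Laplace image of $\overline P$ is $s^{-1}(ws+\kappa\chi)f$. Note that Eq.~(\ref{res}) is linear in $\chi$. If $\chi$ is replaced by $|k|^{1-\alpha}$ already in Eq.~(\ref{comb}), only the square root of the finger density reaches Eq.~(\ref{res}). This is the origin of the exponent $1+\alpha$.

Let $Y_u$ be the free L\'evy flight from $x_0$ generated by $\prt_{|x|}^q$, and let $A_u=\int_0^u\chi(Y_v)\dd v$. By the Feynman-Kac formula, the image of $\overline P$ is
$$-\frac1s\,\E\int_0^\infty\delta(x-Y_u)\,\dd_u\,e^{-wsu-\kappa A_u}.$$
We introduce
$$a=\sqrt{t/d},\quad L=(t/w)^{1/q},\quad z_u=\frac{A_u}{a\sqrt{1-u/L^q}}\,,$$
with $L=\infty$ for $w=0$. The inverse Laplace transform of $s^{-1}e^{-wsu-\kappa A_u}$ is $\erfc z_u$ for $u<L^q$, and zero otherwise. Therefore $X_t$ is distributed as $Y_U$, where $\Pb(U>u|Y)=\erfc z_u$. Equivalently, $U$ is the first time at which
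\be\label{clock}
\frac{U}{L^q}+\Big(\frac{A_U}{a\xi}\Big)^2=1\,,
\ee
where $\xi$ is an independent variable with $\Pb(\xi>z)=\erfc z$. If $U=\infty$, the atom is counted as being at infinity. Given $Y$, the density of $U$ for $u<L^q$ is
\be\label{psi}
\psi(u)=\frac{2e^{-z_u^2}}{\sqrt\pi}\left[\frac{\chi(Y_u)}{a\sqrt{1-u/L^q}}+\frac{z_u}{2(L^q-u)}\right].
\ee
Random time changes of this kind are a standard tool for combs and trap models \cite{bccr,cinp}.

Our aim is the tail $W(r)=\lgl\Pb(|X_t-x_0|>r)\rgl$. Put
$$\gamma=q-1+\alpha,\qquad\ell=\min(a^{1/\gamma},L)\,.$$
We assume $\gamma>0$, which is automatic for $q\ge1$. Below, $c$ and $C$ are positive constants that depend only on $q$, $\alpha$, and $C_0$, and $\asymp$ means that the ratio of the two sides lies between such constants. The main result is that, once $\ell$ exceeds a constant,
\be\label{main}
W(r)\asymp\frac{\ell^{\gamma}\min(r,L)^{1-\alpha}}{r^q}\quad\text{for }r\ge\ell\,,
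\ee
and, uniformly in $t$, $d$, and $w$,
\be\label{core}
W(\epsilon\ell)\to1\quad\text{as }\epsilon\to0\,.
\ee
For $q=2$ the lower bound in Eq.~(\ref{main}) is claimed only for $r\le\epsilon_0L$, with a constant $\epsilon_0>0$.

We first prove the upper bound. For $\rho\ge1$, consider the function
$$g(x_0)=\E\int_0^\infty e^{-u/\rho^q-A_u/a}\,\dd u\le\rho^q\,,$$
which solves $(\rho^{-q}+\chi/a-\prt_{|x|}^q)g=1$. For a cell $I$ of length $\rho$, take a smooth bump $0\le\eta\le1$ that equals one on $I$ and vanishes outside the tripled cell. By scaling, $\int|\prt_{|x|}^q\eta|\le C\rho^{1-q}$. Integrating the equation against $\eta$ yields
$$\frac1a\int_I\chi g\le\int\eta+\int g\,\prt_{|x|}^q\eta\le C\rho\,.$$
We sum over the $n(\rho)$ occupied cells and use Eq.~(\ref{dim}). Since $\Pb(U>u|Y)\le e^{-A_u/a}$, we obtain
\be\label{key}
\lgl\E\min(U,\rho^q)\rgl\le e\lgl g\rgl\le Ca\rho^{1-\alpha}\,,
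\ee
and, by Markov's inequality,
\be\label{surv}
\lgl\Pb(U\ge\rho^q)\rgl\le Ca\rho^{-\gamma}\,.
\ee
The corresponding decay exponent $\gamma/q$ was found for ordinary walks among fractal traps, by scaling arguments and simulation, in Ref.~\cite{pp2016}.

Let $\tau_r$ be the first time when $|Y_u-x_0|>r$. We apply Dynkin's formula to a smooth function that vanishes at $x_0$ and equals one beyond the distance $r$, and whose Riesz derivative is at most $Cr^{-q}$. For any bounded stopping time $T$ this gives
\be\label{dynkin}
\Pb(\tau_r\le T)\le Cr^{-q}\,\E\min(\tau_r,T)\,.
\ee
The time $U$ is a stopping time if $\xi$ is drawn at the start. Take $\rho=\min(r,L)$ and $T=\min(U,\rho^q)$. Then
$$W(r)\le\lgl\Pb(U>\rho^q)\rgl+Cr^{-q}\lgl\E\min(U,\rho^q)\rgl\,.$$
The first term vanishes if $\rho=L$, and otherwise it is absorbed into the second by Markov's inequality. By Eq.~(\ref{key}), $W(r)\le Cr^{-q}\rho^{1-\alpha}\min(a,\rho^\gamma)$. For $r\ge\ell$ the minimum equals $\ell^\gamma$, and the upper bound follows.

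Next we prove Eq.~(\ref{core}). The density $p_u(x)$ of the free flight is symmetric and unimodal, and $p_u\le Cu^{-1/q}$. Writing $p_u(x)=-\int_{|x|}^\infty p_u'(\rho)\dd\rho$ and using the second condition in Eq.~(\ref{dim}), we have
\be\label{occ}
\lgl\E\chi(Y_u)\rgl\le Cu^{(\alpha-1)/q}\,.
\ee
Fix $K>1$ and $0<\theta<1/2$, and split the event $|X_t-x_0|\le\epsilon\ell$ into three parts.

(i) The part with $U>K\ell^q$ is empty if $\ell=L$. Otherwise its probability is at most $CK^{-\gamma/q}$ by Eq.~(\ref{surv}).

(ii) In the part with $U>(1-\theta)L^q$, either $Y$ is within $(\epsilon+\theta^{1/(2q)})L$ of $x_0$ at the time $(1-\theta)L^q$, or it moves by more than $\theta^{1/(2q)}L$ in the remaining time $\theta L^q$. By the bound on $p_u$ and Eq.~(\ref{dynkin}), the probability is at most $C(\epsilon+\theta^{1/(2q)}+\theta^{1/2})$.

(iii) In the remaining part, Eq.~(\ref{psi}) gives $\psi(u)\le C\theta^{-1}[\ell^{-\gamma}\chi(Y_u)+\ell^{-q}]$. With $u=\ell^qv$, Eqs.~(\ref{dim}) and (\ref{occ}) bound the probability by
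$$\frac C\theta\int_0^K\!\Big[\min\big(v^{\frac{\alpha-1}{q}},\epsilon^\alpha v^{-\frac1q}\big)+\min\big(1,\epsilon v^{-\frac1q}\big)\Big]\dd v\,.$$
Since $\gamma>0$, this tends to zero with $\epsilon$ by dominated convergence. Choosing $K$ large, then $\theta$ small, and then $\epsilon$ small proves Eq.~(\ref{core}). From now on, $\epsilon<1$ is fixed so that $W(\epsilon\ell)\ge1/2$.

For the lower bound we begin with $w=0$. In this case $Y_U$ is the flight observed only on $F$, at the time $a\xi$ of the clock $A$. The time change of a symmetric Markov process by the clock $\int\chi(Y_v)\dd v$ is a Markov process symmetric with respect to $\chi\,\dd x$ (Theorem 6.2.1 in Ref.~\cite{fot}). Its semigroup is therefore $e^{-bH}$, with a self-adjoint operator $H\ge0$ in $L^2(F)$. The propagator of $X_t$ is $G(aH)$, where
$$G(b)=\E e^{-b\xi}=e^{b^2/4}\erfc(b/2)=\clE_{\frac12}(-b/2)$$
and $\clE_{\frac12}$ is the Mittag-Leffler function. Let $\Lambda_{k,N}$ be the normalized spectral measure of $H$ for the function $e^{ikx}$ restricted to $F_N$. Then
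\be\label{spec}
\big\lgl\E e^{ik(X_t-x_0)}\big\rgl=\int G(a\lambda)\,\Lambda_{k,N}(\dd\lambda)+o(1)
\ee
as $N\to\infty$, uniformly in $k$. Indeed, the error is at most the probability of ending outside $[-N,N]$. This is at most $2r/|F_N|+W(r)$ for any $r$, and it tends to zero by the upper bound.

Averaging Eq.~(\ref{spec}) over $|k|\le1/R$, we consider
$$D(a,R)=\Big\lgl\E\Big[1-\frac{\sin[(X_t-x_0)/R]}{(X_t-x_0)/R}\Big]\Big\rgl\,.$$
The function $1-G$ is concave and vanishes at zero. Hence $D(a,R)\ge(a/a')D(a',R)-o(1)$ for $a\le a'$. For $R\ge\ell$ we choose $a'=(R/\epsilon)^\gamma$. At the corresponding later time, at least half of the atoms are beyond the distance $R$, so that $D(a',R)\ge(1-\sin1)/2$. This proves $D(a,R)\ge caR^{-\gamma}$.

On the other hand, $1-b^{-1}\sin b\le2\min(1,b^2)$, and $W(r')\le Ca/r'^{\gamma}$ for all $r'>0$. Since $\gamma<2$,
\begin{align*}
D(a,R)&\le2W(r)+\frac4{R^2}\int_0^rr'W(r')\dd r'\\
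&\le2W(r)+Car^{2-\gamma}R^{-2}\,.
\end{align*}
With $R=Kr$, the two estimates give $2W(r)\ge ar^{-\gamma}(cK^{-\gamma}-CK^{-2})$. A large constant $K$ completes the proof of Eq.~(\ref{main}) for $w=0$.

Now let $w>0$. Denote by the index $0$ the model with $w=0$ and with $a$ replaced by $a/\sqrt2$. For $u\le L^q/2$ we have $z_u\le\sqrt2A_u/a$, so Eq.~(\ref{psi}) yields $\psi(u)\ge\psi_0(u)/\sqrt2$. Together with Eq.~(\ref{surv}), this gives, for $r\ge a^{1/\gamma}$,
$$\sqrt2\,W(r)\ge W_0(r)-\lgl\Pb(U_0>L^q/2)\rgl\ge\frac{ca}{r^\gamma}-\frac{Ca}{L^\gamma}\,.$$
The lower bound thus holds for $\ell\le r\le\epsilon_0L$, with a small constant $\epsilon_0$.

To reach larger distances, put $r_0=\epsilon_0L$ if $\ell\le\epsilon_0L$, and $r_0=\epsilon\ell$ otherwise. In both cases $r_0\asymp L$ and $W(r_0)\ge c(\ell/L)^\gamma$. Reading Eq.~(\ref{dynkin}) as a lower bound, we find
\be\label{low}
\lgl\E U\rgl\ge\lgl\E\min(\tau_{r_0},U)\rgl\ge c\,\ell^\gamma L^{1-\alpha}\,.
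\ee
Let $q<2$ and $r\ge r_0$. Before $\tau_{r_0}$, the flight jumps beyond the distance $2r$ from $x_0$ at a rate of at least $cr^{-q}$. The probability of such a jump by the time $\min(\tau_{r_0},U)$ is therefore at least $cr^{-q}\E\min(\tau_{r_0},U)$. Afterwards, with probability at least $c$, the flight stays within $r$ of its landing point for the time $L^q$. Because $U\le L^q$, it then follows that $|X_t-x_0|>r$. Hence $W(r)\ge c\,\ell^\gamma L^{1-\alpha}r^{-q}$, and Eq.~(\ref{main}) is proved.

Equations (\ref{main}) and (\ref{core}) show that the radius containing any fixed fraction of the atoms is of order $\ell$. In particular, the half-mass width grows as $t^{1/\mu}$, with $\mu=2\gamma$ for $w=0$ and $\mu=\max(q,2\gamma)$ for $w>0$. For the superdiffusive comb, $q=1$, this reads
\be\label{mu}
\mu=2\alpha\quad(w=0),\qquad\mu=\max(1,2\alpha)\quad(w>0)\,.
\ee
For the Cantor comb $1/\mu\approx0.79$, whereas Ref.~\cite{iom2012} predicts $0.61$. For $w>0$ there is a transition at $\alpha=1/2$, below which the fingers cannot slow the ballistic expansion.

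Above the transition, with $w=d=1$, the tail has two regimes:
\be\label{tail}
W(r)\asymp\begin{cases}t^{1/2}r^{-\alpha},&t^{1/(2\alpha)}\le r\le t,\\ t^{3/2-\alpha}r^{-1},&r\ge t.\end{cases}
\ee
We may integrate over $r$, since Eq.~(\ref{dynkin}) bounds the tail by $Ct/r$ for every starting point. The absolute moment of order $\beta$ then grows as $t^{\beta/(2\alpha)}$ for $0<\beta<\alpha$ and as $t^{\beta+1/2-\alpha}$ for $\alpha<\beta<1$. The first absolute moment is infinite. A similar separation of averaged moments from the scaling length is known for walks among fractal scatterers \cite{bfk,vbcl}.

As a comparison with existing data, consider $q=2$, $w=d=1$, and fingers $|y|<h$ with reflecting ends, $1\le h\le\infty$. The only change in Eq.~(\ref{res}) is $\kappa=2\sqrt s\tanh(h\sqrt s)$. The averaged mean squared displacement $M(t)$ is nondecreasing and at most $2t$, since Eq.~(\ref{comb}) gives $\prt_tM=2\lgl\int P(x,0,t)\dd x\rgl$. Its Laplace image satisfies $s\tilde M(s)=2\lgl\int f\dd x\rgl=2\lgl g\rgl$, where $g$ is taken with $a=1/\kappa$ and $\rho=L=s^{-1/2}$. The bounds (\ref{key}) and (\ref{low}) hold for arbitrary $a$ and $L$ with $\ell$ large. Together with $g\le L^2$, they give $\lgl g\rgl\asymp\min(L^2,aL^{1-\alpha})$. Thus $s\tilde M(s)\asymp\varphi(1/s)$ for small $s$, where
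$$\varphi(t)=\min\Big(t,\ \frac{t^{(3-\alpha)/2}}{\min(h,\sqrt t)}\Big)\,.$$
By monotonicity, the choice $s=1/t$ gives $M(t)\le C\varphi(t)$. Since $\varphi(Kt)\le K^{3/2}\varphi(t)$ for $K\ge1$, the choice $s=K/t$ then gives $cK^{-3/2}\varphi(t)\le M(t)+Ce^{-K/2}\varphi(t)$. Taking $K$ large, we obtain $M\asymp\varphi$ for large $t$, uniformly in $h$. That is,
\be\label{msd}
M(t)\asymp\begin{cases}t^{1-\alpha/2},&t\le h^2,\\ t^{(3-\alpha)/2}/h,&h^2\le t\le h^{2/(1-\alpha)},\\ t,&t\ge h^{2/(1-\alpha)}.\end{cases}
\ee
For the Cantor comb the first two exponents are $0.685$ and $1.185$. The lattice simulations of Ref.~\cite{pp2017} found $0.68$ and $1.18$, with a slow return to normal diffusion. For $h=\infty$ the half-mass width is $t^{1/(2+2\alpha)}$, which is much smaller than $\sqrt M$.

Let us return to infinite fingers and find the limiting profile for the L\'evy comb. We assume $w=0$ or $2\gamma>q$, so that $\ell=a^{1/\gamma}$ and $\ell/L\to0$ as $t\to\infty$. Measuring distances from $x_0$ in units of $\ell$ and the flight time in units of $\ell^q$ leaves the law of $Y$ unchanged. It turns $A/a$ into
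$$B^\ell_v=\int_0^vm_\ell(Y_{v'})\dd v',\qquad m_\ell(x)=\ell^{1-\alpha}\chi(x_0+\ell x)\,.$$
By the stable limit theorem for the spacings, $m_\ell\,\dd x$ converges in law to a random measure $m$. On each half-axis its distribution function is an inverse $\alpha$-stable subordinator, so its support has zero length. By Skorokhod's representation, we may take the convergence to be almost sure.

We show that $B^\ell$ converges too, by a standard smoothing argument (cf.\ Ref.~\cite{chk}). Multiply $m_\ell$ by a continuous cutoff that equals one on a large interval. This changes nothing until $Y$ leaves the interval, and the constants below may depend on it. The function $J(v)=\int m_\ell\,(p_v*m_\ell)$ is positive and decreasing, as is seen in Fourier space, and $\lgl J(v)\rgl\le Cv^{(\alpha-1)/q}$. Indeed, the mean mass of $m_\ell$ is bounded, and the fingers beyond a given one form a fresh renewal sequence, to which Eq.~(\ref{occ}) applies. For two fingers on opposite sides of the origin, one uses their independence and $p_v(x-x')\le p_v(x')$.

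For $v\ge v_0>0$ the density of $Y_v$ is at most $p_{v_0}(0)$. Hence, for any bounded integrable real function $\phi$,
\be\label{second}
\E\Big[\int_v^{v+b}\!\!\phi(Y_{v'})\dd v'\Big]^2\le2p_{v_0}(0)\,b\int_0^b\!\dd v'\!\int\phi\,(p_{v'}*\phi)\,.
\ee
For $\phi=m_\ell-p_\sigma*m_\ell$, the inner integral is
$$J(v')-2J(v'+\sigma)+J(v'+2\sigma)\le J(v')-J(v'+\sigma)\,.$$
The double integral is thus at most $\int_0^\sigma J$, whose mean is at most $C\sigma^{\gamma/q}$, uniformly in $\ell$. For fixed $\sigma$, the function $p_\sigma*m_\ell$ converges uniformly to $p_\sigma*m$. Moreover, $\lgl\E B^\ell_{v_0}\rgl\le Cv_0^{\gamma/q}$ by Eq.~(\ref{occ}). Letting $\ell\to\infty$, then $\sigma\to0$, and then $v_0\to0$, we see that $B^\ell_v$ converges in probability to a nondecreasing limit $B_v$.

The limit is continuous. By Eq.~(\ref{second}) with $\phi=m_\ell$, its squared increments over a partition of $[v_0,v]$ of mesh $b$ have a mean sum of order at most $b^{\gamma/q}$, and $B_{v_0}\to0$ as $v_0\to0$. It is also constant while $Y$ stays away from the support of $m$, because $p_\sigma*m\to0$ there.

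The rescaled time $U/\ell^q$ is tight by Eq.~(\ref{surv}). By Eq.~(\ref{clock}), it therefore converges to the finite time $V$ at which $B_V=\xi$. Since $\xi$ has a density, almost surely $V$ is unique and is not one of the countably many jump times of $Y$. Consequently, $(X_t-x_0)/\ell$ converges in law to $Z=Y_V$. This variable lies in the support of $m$ and does not depend on $w$.

Its law follows from Eq.~(\ref{spec}). Let $\Lambda$ be a limit point on $[0,\infty]$ of the distribution of $\lambda/|k|^\gamma$ under $\Lambda_{k,N}$, as first $N\to\infty$ and then $k\to0$. Keeping $k\ell$ fixed in this limit, and renaming it $k$, we obtain
\be\label{mix}
\big\lgl\E e^{ikZ}\big\rgl=\int\clE_{\frac12}\big(-\tfrac12\lambda|k|^\gamma\big)\Lambda(\dd\lambda)\,.
\ee
The measure $\Lambda$ has no mass at infinity, by continuity at $k=0$, and none at zero, by Eq.~(\ref{core}). Equation (\ref{mix}) says that $Z$ is distributed as $(\lambda\xi)^{1/\gamma}S$, with independent factors, where $S$ has the characteristic function $e^{-|k|^\gamma}$. Thus $Z$ has a symmetric unimodal density $\Phi$. Its tail is at most $Cx^{-\gamma}$ by Eq.~(\ref{main}), so Fatou's lemma shows that $\bar\lambda=\int\lambda\,\Lambda(\dd\lambda)$ is finite. Dominated convergence, the tail of the stable density, and $\E\xi=\pi^{-1/2}$ now yield
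\be\label{asym}
\Phi(x)\simeq\frac{\bar\lambda\,\Gamma(1+\gamma)\sin(\pi\gamma/2)}{\pi^{3/2}|x|^{1+\gamma}}\,,\qquad|x|\to\infty\,.
\ee
For $\gamma\le1$ the density is unbounded at the origin, since $\E\xi^{-1/\gamma}=\infty$. This is why we measure the width at half the mass rather than at half the maximum.

The mixture in Eq.~(\ref{mix}) does not reduce to a single term. Apply the spectral theorem, as in Eq.~(\ref{spec}), to the squared norm of $G(aH)$ acting on the truncated plane wave. The boundary terms again vanish, by the upper bound and the symmetry of the propagator. The same limit then gives
$$\big\lgl|\E(e^{ikZ}|m)|^2\big\rgl=\int G(\lambda|k|^\gamma)^2\,\Lambda(\dd\lambda)\,.$$
If $\Lambda$ were a point mass, $\E(e^{ikZ}|m)$ would have zero variance for every $k$. The variable $Z$ would then have the density $\Phi$ for almost every $m$, which is impossible on a set of zero length. It also follows that the profile is not self-averaging.

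In conclusion, Eq.~(\ref{mix}) identifies the fractional Fokker-Planck equation that belongs to the L\'evy comb. The averaged long-time distribution is the superposition $\int\overline P_\lambda\,\Lambda(\dd\lambda)$ of the solutions of
\be\label{ffpe}
\prt_t^{\frac12}\overline P_\lambda=\frac{\lambda}{2\sqrt d}\,\prt_{|x|}^{\gamma}\overline P_\lambda\,,
\ee
where $\prt_t^{\frac12}$ is the Caputo derivative. For $q=1$ this has the form of the final equation of Ref.~\cite{iom2012}, but the spatial order is $\alpha$ instead of $(1+\alpha)/2$, and the diffusion coefficient is necessarily distributed. We have not computed $\Lambda$. In the range $1<\mu<2$, the tail index is $\mu/2<1$ for every comb satisfying Eq.~(\ref{dim}), up to the free-flight length $L$. The same ratio is implicit in the equation of Ref.~\cite{iom2012}, although a tail of index $\mu$ was reported there. It agrees qualitatively with the small shape exponent measured in Ref.~\cite{sagi}. The dependence of $\alpha$ on the lattice depth remains a phenomenological input, and no fit to the experiment is attempted here.

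\end{document}
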